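\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\title[Cohen--Macaulay quotients of powers]{An elementary proof of the H\`a--Minh theorem on Cohen--Macaulay quotients of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I=I_\Delta$ be a nonzero proper squarefree monomial ideal, and let $r<q$ with $q\ge3$. H\`a and Minh proved that $I^r/I^q$ is Cohen--Macaulay if and only if $I$ is a complete intersection, and that $I^{(r)}/I^{(q)}$ is Cohen--Macaulay if and only if $\Delta$ is a matroid. We give a short proof of both statements that uses only basic properties of regular sequences and depth. The case $r=0$ reproves the corresponding theorems of Minh--Trung, Varbaro and Terai--Trung.
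\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $S=k[x_1,\dots,x_n]$, and let $0\ne I\subsetneq S$ be the Stanley--Reisner ideal of a simplicial complex $\Delta$ on $[n]$. Variables may belong to $I$, so matroids may have loops. Put $I^0=I^{(0)}=S$.

\begin{maintheorem}
Let $0\le r<q$ with $q\ge3$.
\begin{enumerate}
\item[(a)] $I^{(r)}/I^{(q)}$ is Cohen--Macaulay if and only if $\Delta$ is a matroid.
\item[(b)] $I^r/I^q$ is Cohen--Macaulay if and only if $I$ is a complete intersection.
\end{enumerate}
The ``only if'' parts need only Serre's condition $(S_2)$, and the ``if'' parts hold for all $0\le r<q$. In particular, if one quotient with $q\ge3$ is Cohen--Macaulay, then so is every quotient in the same filtration.
\end{maintheorem}

\subsection*{Previous work}
For $r\ge1$, statements (a) and (b) are the main results of H\`a and Minh \cite[Theorems 4.3 and 3.7]{HM2}. They had earlier proved (a) for $q=r+1$ \cite[Theorem 6.2]{HM1}. Theirs is the only proof we know for $r\ge1$. It computes degree complexes and applies the relative Hochster--Takayama formula of \cite{HM1}. Part (b) also requires a separate classification for edge ideals, two reduction lemmas, an induction over vertex links, and the Terai--Yoshida structure theorem for locally complete intersection complexes \cite{TY}. The ``if'' part of (a) is deduced from the theorem of Minh--Trung \cite{MT} and Varbaro \cite{V} that symbolic powers of matroid ideals are Cohen--Macaulay.

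For $r=0$, the ``only if'' parts, including the $(S_2)$ versions, are due to Terai and Trung \cite{TT}. The simplest previous treatment of $r=0$ that we know is by Lyle and Mantero \cite{LM}. It uses polarization, a Hochster--Huneke graph criterion for $(S_2)$, and vertex decomposability. It concerns the rings $S/I^q$ and $S/I^{(q)}$, and not the modules with $r\ge1$.

\subsection*{What is new}
Our contribution is the proof, which has three short steps.
\begin{enumerate}
\item One computation with a regular sequence of length two shows that $\Delta$ is a matroid. It treats the ordinary and symbolic cases together, and replaces local cohomology, degree complexes and simplicial homology.
\item In the ordinary case, one monomial shows that the circuits of this matroid are disjoint. This replaces the edge ideal case, the reduction lemmas, the induction over links and the Terai--Yoshida theorem.
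\item One exact sequence, applied to a variable of least weight, proves the Minh--Trung--Varbaro theorem directly, without polarization or shellings.
\end{enumerate}
No result of the papers above is used. The $(S_2)$ statement for $r\ge1$, which is not stated in \cite{HM2}, is a by-product.

\subsection*{Sources of the ideas}
Step 1 starts from the same failure of the exchange axiom as \cite{HM2}, and our test monomial is adapted from the multidegree $(q-1,1,1)$ used there. The computation is modelled on Hartshorne's connectedness theorem \cite{Ha}. The monomial in Step 2 generalizes the monomial $(xy)^{q-2}xyz$ used for complete graphs in \cite{HM2}; see \cite{MN1} for the generators of symbolic powers of matroids in general. Mantero and Nguyen \cite{MN2} use the exact sequence of Step 3 in the opposite direction, to deduce from \cite{MT,V} that certain colon ideals are Cohen--Macaulay. Our choice of variable is an algebraic analogue of shelling a matroid by weight; see \cite{HS}.

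\section{Preliminaries}

A finitely generated $S$-module $M$ satisfies $(S_2)$ if $\depth M_Q\ge\min(2,\dim M_Q)$ for all $Q\in\Supp M$. Cohen--Macaulay modules satisfy $(S_2)$, and a module satisfying $(S_2)$ has no embedded primes. The depth of a graded module is taken at $(x_1,\dots,x_n)$, and the zero module has infinite depth. We use three textbook facts.
\begin{enumerate}
\item[(F1)] If $\mathfrak c$ is an ideal with $\mathfrak cM\ne M$, and $\depth M_Q\ge2$ for all primes $Q\supseteq\mathfrak c$, then $\mathfrak c$ contains an $M$-regular sequence of length two \cite[1.2.10]{BH}.
\item[(F2)] Let $0\to M'\to M\to M''\to0$ be an exact sequence of finitely generated graded modules with $\depth M''\ge d$. Then $\depth M'\ge d$ if and only if $\depth M\ge d$ \cite[1.2.9]{BH}.
\item[(F3)] If $I$ is a complete intersection, then $S/I$ is Cohen--Macaulay and each $I^t/I^{t+1}$ is a free $S/I$-module \cite[2.1.3 and 1.1.8]{BH}.
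\end{enumerate}

For $A\subseteq[n]$, put $x_A=\prod_{i\in A}x_i$ and $P_A=(x_i:i\notin A)$. We write $A+i$ and $A-i$ for adding and removing an element. The ideal $I$ is generated by the monomials $x_C$, where $C$ runs over the minimal nonfaces, or \emph{circuits}, of $\Delta$. Also $I^{(t)}=\bigcap_{A\in\Delta}P_A^t$, where it suffices to intersect over the facets. So for a monomial $u$,
\begin{equation}\label{eq:member}
u\in I^{(t)}\iff \text{for every face $A$, $u$ has degree at least $t$ in the variables outside $A$.}
\end{equation}

Let $M$ be $I^r/I^q$ or $I^{(r)}/I^{(q)}$, with $0\le r<q$. Then $I^qM=0$. At a minimal prime $P$ of $I$, both $I^t$ and $I^{(t)}$ localize to $P^tS_P$, so $M_P=P^rS_P/P^qS_P\ne0$. Hence
\begin{equation}\label{eq:supp}
\Supp M=V(I)\qquad\text{and}\qquad \dim M=\dim S/I .
\end{equation}

The complex $\Delta$ is a \emph{matroid} if, for all faces $F,G$ with $|F|<|G|$, one can \emph{augment $F$ from $G$}: there is $j\in G\setminus F$ with $F+j\in\Delta$. The facets of a matroid are its \emph{bases}, and their common size is its \emph{rank}. We need two standard variants of this axiom (for the first, see \cite[Theorem 39.1]{Sch}), and we include their proofs.

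\begin{lemma}\label{lem:matroid}
{\rm(i)} If $\Delta$ is not a matroid, then after relabeling there are faces $F,G$ with $F\setminus G=\{1\}$ and $G\setminus F=\{2,3\}$ such that $F+2$ and $F+3$ are not faces.

{\rm(ii)} If $\Delta$ is a matroid and $C\ne D$ are circuits, then every face omits at least two elements of $C\cup D$.
\end{lemma}

\begin{proof}
(i) Choose $F,G$ violating the axiom with $|F\setminus G|$ minimal. Then $F\not\subseteq G$, say $1\in F\setminus G$. By minimality we can augment $F-1$ from $G$ twice, say by $2$ and $3$. Replace $G$ by $(F-1)\cup\{2,3\}$.

(ii) Otherwise $C\cup D$ contains a face $H$ of size $|C\cup D|-1$. Augment the face $C\cap D$ from $H$ until it has this size. The resulting face omits just one element of $C\cup D$, and that element is not in $C\cap D$. So this face contains $C$ or $D$, which is absurd.
\end{proof}

\section{The complex is a matroid}

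\begin{proposition}\label{prop:one}
Let $0\le r<q$ with $q\ge3$. If $I^r/I^q$ or $I^{(r)}/I^{(q)}$ satisfies $(S_2)$, then $\Delta$ is a matroid.
\end{proposition}

\begin{proof}
Write the module as $M=K/J$. In both cases $I^{q-1}\subseteq K$ and $I^q\subseteq J\subseteq I^{(q)}$. Suppose that $\Delta$ is not a matroid. Take $F,G$ as in Lemma~\ref{lem:matroid}(i), and put
\[
u=x_F^{q-1}x_G,\qquad \fa=(x_2^{q-1},x_3^{q-1}),\qquad \fb=I:x_G .
\]
Since $x_2x_F$ and $x_3x_F$ lie in $I$, we have $\fa x_F^{q-1}\subseteq I^{q-1}$. Therefore
\begin{equation}\label{eq:in}
\fa u\subseteq K\qquad\text{and}\qquad \fa\fb u\subseteq J .
\end{equation}
Let $y=x_2^{q-1}\in\fa$. Note that $x_1\in\fb$, because $G+1$ contains the nonface $F+2$. The monomial $yu$ has degree $q-1$ outside $G$, and $x_1u$ has degree $2<q$ outside $F$. So \eqref{eq:member} gives
\begin{equation}\label{eq:out}
yu\notin J\qquad\text{and}\qquad x_1u\notin J .
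\end{equation}

The ideal $\fb$ is proper and contains $I$. As $I$ is squarefree, $\fb$ is generated by monomials not involving $x_2$ or $x_3$. Hence every prime $Q\supseteq\fa+\fb$ contains a chain of primes $P\subsetneq(P,x_2)\subsetneq(P,x_2,x_3)$ with $P$ minimal over $\fb$. Thus $\dim M_Q\ge2$ by \eqref{eq:supp}. By $(S_2)$ and (F1), there is an $M$-regular sequence
\[
f=a+b,\quad f'=a'+b'\qquad\text{with }a,a'\in\fa\text{ and }b,b'\in\fb .
\]

We now compute in $S/J\supseteq M$, using \eqref{eq:in}. The elements $au$ and $a'u$ lie in $M$, and
\[
f'\cdot au=aa'u=f\cdot a'u .
\]
Since $f'$ is regular on $M/fM$, we get $au=fm$ for some $m\in M$. The elements $yu-ym$ and $x_1m$ also lie in $M$, and
\[
f\cdot(yu-ym)=ybu=0,\qquad f\cdot x_1m=ax_1u=0 .
\]
Since $f$ is regular on $M$, it follows that $ym=yu$ and $x_1m=0$.

Expand $m$ in the monomial basis of $S/J$. By \eqref{eq:out}, $ym=yu$ is nonzero, so $u$ occurs in $m$. By \eqref{eq:out} again, $x_1u$ then occurs in $x_1m$. This contradicts $x_1m=0$.
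\end{proof}

\section{In the ordinary case the circuits are disjoint}

For any $0\le r<q$,
\begin{equation}\label{eq:unmixed}
\text{if $I^r/I^q$ has no embedded primes, then } I^r\cap I^{(q)}=I^q .
\end{equation}
Indeed, the submodule $(I^r\cap I^{(q)})/I^q$ vanishes at every minimal prime of $I$, so it has no associated prime and is zero. For $(r,q)=(1,2)$, this already gives the supplementary result of \cite{HM2} that $I^2=I^{(2)}$ whenever $I/I^2$ is Cohen--Macaulay.

\begin{proposition}\label{prop:two}
Let $0\le r<q$ with $q\ge2$. If $\Delta$ is a matroid and $I^r/I^q$ has no embedded primes, then $I$ is a complete intersection.
\end{proposition}

\begin{proof}
It suffices to show that the circuits are pairwise disjoint. If they are not, choose distinct intersecting circuits $C,D$ with $|D\setminus C|$ minimal. Then $D\setminus C$ is a nonempty proper subset of $D$, and so it is a face. Put
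\[
u=x_C^{q-1}x_{D\setminus C}=x_C^{q-2}x_{C\cup D}.
\]
The first expression shows that $u\in I^{q-1}\subseteq I^r$. The second shows that $u\in I^{(q)}$, by Lemma~\ref{lem:matroid}(ii) and \eqref{eq:member}. Hence $u\in I^q$ by \eqref{eq:unmixed}. That is, $x_{E_1}\cdots x_{E_q}$ divides $u$ for some circuits $E_1,\dots,E_q\subseteq C\cup D$.

Every $E_i$ meets $C$, because $D\setminus C$ is a face. If $E_i\ne C$, minimality therefore forces $E_i\supseteq D\setminus C$. The variables of $D\setminus C$ occur only once in $u$, so at most one $E_i$ differs from $C$. Say $E_1=\dots=E_{q-1}=C$. Cancelling $x_C^{q-1}$ shows that the circuit $E_q$ lies in the face $D\setminus C$, a contradiction.
\end{proof}

\section{Symbolic powers of a matroid}

To make an induction possible, we let the exponents in $I^{(t)}=\bigcap_BP_B^t$ depend affinely on the basis $B$. We put $P^e=S$ for $e\le0$.

\begin{proposition}\label{prop:three}
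Let $\Delta$ be any matroid of rank $d$ on $[n]$, and let $c,w_1,\dots,w_n$ be integers. Put
\[
e(B)=c+\sum_{i\in B}w_i,\qquad L=\bigcap_{B\text{ a basis}}P_B^{e(B)} .
\]
Then $\depth S/L\ge d$. In particular, $\depth S/I_\Delta^{(t)}\ge d$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Call a basis $B$ \emph{active} if $e(B)>0$. We use induction on $n$ and, for fixed $n$, on the sum of $e(B)$ over the active bases. If no basis is active, or if $n=d$, then $L$ is $S$ or $0$ and the claim is clear.

Otherwise, among the elements omitted by at least one active basis, choose $v$ with $w_v$ minimal. Let $B_0$ be an active basis omitting $v$. By (F2), it suffices to show that the outer terms of
\[
0\longrightarrow \bigl(S/(L:x_v)\bigr)(-1)\xrightarrow{\ x_v\ }S/L\longrightarrow S/(L,x_v)\longrightarrow0
\]
have depth at least $d$.

Passing from $L$ to $L:x_v$ lowers $e(B)$ by one if $v\notin B$ and leaves it unchanged if $v\in B$. This amounts to replacing $c$ by $c-1$ and $w_v$ by $w_v+1$. Since $e(B_0)$ drops, induction applies to $S/(L:x_v)$.

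Next, $(L,x_v)=\bigcap_B(P_B^{e(B)},x_v)$, because all the ideals are monomial. We claim that the terms with $v\in B$ are redundant. This is clear if $B$ is not active, so let $B$ be an active basis containing $v$. Augmenting $B-v$ from $B_0$ gives a basis $B'=B-v+v'$ with $v'\notin B$. The active basis $B$ omits $v'$, so $w_{v'}\ge w_v$, and hence $e(B')\ge e(B)$. Since $P_{B'}\subseteq(P_B,x_v)$, we obtain
\[
(P_{B'}^{e(B')},x_v)\subseteq(P_B^{e(B)},x_v),
\]
which proves the claim. The bases omitting $v$ are the bases of the matroid $\{A\in\Delta:v\notin A\}$ on $[n]-v$, which has rank $d$ because it contains $B_0$. So $S/(L,x_v)$ is a ring of the same form as $S/L$ in $n-1$ variables, and induction applies again.

For the last assertion, take $c=t$ and all $w_i=0$.
\end{proof}

\section{Proof of the Theorem}

Proposition~\ref{prop:one} gives the ``only if'' part of (a). Together with Proposition~\ref{prop:two}, it gives the ``only if'' part of (b). Both arguments use only $(S_2)$.

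For the converses, let $0\le r<q$ be arbitrary and put $d=\dim S/I$. By \eqref{eq:supp}, it suffices to show that the module in question has depth at least $d$. If $\Delta$ is a matroid, then its rank is $d$, and we apply Proposition~\ref{prop:three} and (F2) to
\[
0\longrightarrow I^{(r)}/I^{(q)}\longrightarrow S/I^{(q)}\longrightarrow S/I^{(r)}\longrightarrow0 .
\]
If $I$ is a complete intersection, then $I^r/I^q$ has a filtration with factors $I^t/I^{t+1}$ for $r\le t<q$. Each factor has depth $d$ by (F3), so (F2) finishes the proof. \qed

\begin{thebibliography}{MN2}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem[HM1]{HM1} T. H. H\`a and N. C. Minh, \emph{Relative Hochster--Takayama formula and Cohen--Macaulay monomial ideal quotients}, arXiv:2601.20233.

\bibitem[HM2]{HM2} T. H. H\`a and N. C. Minh, \emph{Cohen--Macaulay higher conormal and K\"ahler differential modules of squarefree monomial ideals}, arXiv:2609.18071.

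\bibitem[Ha]{Ha} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[HS]{HS} A. Heaton and J. A. Samper, \emph{Dual matroid polytopes and internal activity of independence complexes}, arXiv:2005.04252.

\bibitem[LM]{LM} J. Lyle and P. Mantero, \emph{Ordinary and symbolic powers of matroids via polarization}, arXiv:2505.17398.

\bibitem[MN1]{MN1} P. Mantero and V. Nguyen, \emph{The structure of symbolic powers of matroids}, arXiv:2406.13759.

\bibitem[MN2]{MN2} P. Mantero and V. Nguyen, \emph{Slightly mixed symbolic powers of matroids are locally glicci}, arXiv:2510.19018.

\bibitem[MT]{MT} N. C. Minh and N. V. Trung, \emph{Cohen--Macaulayness of monomial ideals and symbolic powers of Stanley--Reisner ideals}, Adv. Math. \textbf{226} (2011), 1285--1306.

\bibitem[Sch]{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

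\bibitem[TT]{TT} N. Terai and N. V. Trung, \emph{Cohen--Macaulayness of large powers of Stanley--Reisner ideals}, Adv. Math. \textbf{229} (2012), 711--730.

\bibitem[TY]{TY} N. Terai and K. Yoshida, \emph{Locally complete intersection Stanley--Reisner ideals}, Illinois J. Math. \textbf{53} (2009), 413--429.

\bibitem[V]{V} M. Varbaro, \emph{Symbolic powers and matroids}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2357--2366.

\end{thebibliography}

\end{document}
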